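\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{quest}[equation]{Question}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{LOEWY LENGTHS OF SOLVABLE GROUPS\\ AND OF THEIR SYLOW SUBGROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t(G)$ be the nilpotency index of the radical of the group algebra of a finite group $G$ in characteristic $p$, and let $P$ be a Sylow $p$-subgroup of $G$. A natural question about $p$-solvable groups is whether $t(G)$ is bounded by $t(P)$. The two numbers are equal when $G$ has $p$-length one (Clarke), and $t(G)$ can be the smaller one (Motose, Ninomiya). We show that for every prime $p$ there are solvable groups for which $t(G)$ is the larger one. In fact there are a constant $\gamma>0$ and solvable groups with $t(G)\ge t(P)^{1+\gamma}$ and with $t(P)$ arbitrarily large.
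\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $k$ be an algebraically closed field of characteristic $p>0$. For a finite group $G$, let $t(G)$ be the Loewy length of $kG$, that is, the nilpotency index of its radical. In 1941 Jennings \cite{Je} computed $t(P)$ for every $p$-group $P$ from a central series of $P$. No such formula is known for $p$-solvable groups. So one tries to compare $t(G)$ with the computable number $t(P)$, where $P$ is a Sylow $p$-subgroup of $G$.

If $G$ is $p$-solvable and $|P|=p^a$, then work of Wallace \cite{Wa}, Passman and Tsushima gives
\[
a(p-1)+1\le t(G)\le p^a
\]
(see the introduction of \cite{Ts}). These are exactly the extreme values of $t$ on groups of order $p^a$. In two important cases much more is true.

\begin{theorem}[Clarke \cite{Cl}; see also \cite{MN,Ts}]\label{clarke}
If $G$ is $p$-solvable of $p$-length one, then $t(G)=t(P)$.
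\end{theorem}

\begin{theorem}[{see \cite[Proposition 5.4]{EL}}]\label{abelian}
A block of a $p$-solvable group with an abelian defect group $D$ has Loewy length $t(D)$.
\end{theorem}

Equality fails in general. In 1975 Motose and Ninomiya \cite{MN} observed that $t(S_4)=4$ for $p=2$, while the dihedral group of order $8$ has $t=5$. Motose \cite{Mo} later found solvable groups with $t(G)<t(P)$ for every $p$. Further bounds, for individual projective modules, are due to Lorenz \cite{Lo} and Willems \cite{Wi}. These results leave one inequality undecided.

\begin{quest}\label{q}
Is $t(G)\le t(P)$ for every finite $p$-solvable group $G$? If not, is $t(G)$ at least bounded by a constant multiple of $t(P)$?
\end{quest}

Some solvability hypothesis is needed, since for $p=2$ the group $A_5$ has $t(G)=5$ and $t(P)=3$. We do not know who first asked the question, and we know of no earlier $p$-solvable group with $t(G)>t(P)$. Both parts have a negative answer, for every prime.

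\begin{main}\label{main1}
Let $p$ be a prime, let $\ell\ge2$, and let $C<2^{\ell-1}$. Then there is a finite solvable group $G$ of $p$-length at most $\ell$ with
\[
t(G)>C\,t(P).
\]
If $\ell=2$, then $G$ can be taken to have Fitting height at most $3$.
\end{main}

Groups of Fitting height at most $2$ have $p$-length at most one. So, by Theorem \ref{clarke}, the inequality $t(G)\le t(P)$ fails at the smallest possible $p$-length and Fitting height. If the $p$-length is allowed to grow, the gap becomes a power of $t(P)$.

\begin{main}\label{main2}
For every prime $p$ there are a constant $\gamma>0$ and finite solvable groups $G_i$, with Sylow $p$-subgroups $P_i$, such that $t(P_i)\to\infty$ and
\[
t(G_i)\ge t(P_i)^{1+\gamma}.
\]
\end{main}

As a corollary we obtain

\begin{main}\label{main3}
The groups in Main Theorem \ref{main2} can be chosen so that $kG_i$ is a single block and every projective indecomposable $kG_i$-module has Loewy length at least $t(P_i)^{1+\gamma}$. In particular this holds for the projective cover of the trivial module.
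\end{main}

The proofs use a second invariant. Let $\mu(G)$ be the largest Loewy length of the endomorphism ring of a projective indecomposable $kG$-module. Then $\mu(G)\le t(G)$, with equality for $p$-groups. Our main tool, proved as Theorem \ref{wreath}, says that $\mu$ is nearly multiplicative in suitable wreath products. For every finite group $E$ and every $\delta>0$ we construct a permutation group $X$, of some degree $n$, which is an extension of a solvable group by $E$ and satisfies
\begin{equation}\label{tool}
\mu(A\wr X)-1\ \ge\ (1-\delta)\,n\,\mu(E)\,\bigl(\mu(A)-1\bigr)
\end{equation}
for all finite groups $A$.

Our groups are very large, and our $\gamma$ is very small. We leave open

\begin{quest}
Is $t(G)$ bounded by a polynomial in $t(P)$ on the class of $p$-solvable groups?
\end{quest}

\subsection{Notation}

All groups are finite and act on the left. The field $k$ is fixed. A product of subspaces of an algebra is the span of the products of their elements.

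\medskip
\begin{tabular}{ll}
$C_n$: & the cyclic group of order $n$\\
$J(\Lambda)$: & the radical of a finite-dimensional $k$-algebra $\Lambda$\\
$\LL(\Lambda)$: & the least $N$ with $J(\Lambda)^N=0$\\
$t(G)$: & $\LL(kG)$\\
$\mu(G)$: & the maximum of $\LL(fkGf)$ over the primitive idempotents $f\in kG$\\
$S\rtimes X$: & the skew group algebra of a group $X$ acting on an algebra $S$\\
$A\wr X$: & the group $A^{\Omega}\rtimes X$, for a permutation group $X$ on $\Omega$\\
$\Lambda\wr X$: & the algebra $\Lambda^{\otimes\Omega}\rtimes X$, so that $k[A\wr X]=kA\wr X$\\
$\supp y$: & the set of points at which the function $y$ is nonzero.
\end{tabular}
\medskip

\noindent
The inequality $\mu(G)\le t(G)$ follows from $J(fkGf)=fJ(kG)f$.

\subsection{The ideas behind the proof}

Let $G=C_p\wr X$, where $X$ has degree $n$. Then $kG$ is generated by $X$ and by $n$ commuting variables $x_\omega$ with $x_\omega^p=0$. A nonzero product of radical elements contains at most $(p-1)n$ linear forms in these variables. To make it long, we must insert as many elements of $J(kX)$ as possible between consecutive linear forms.

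For a Sylow $p$-subgroup $R$ of $X$ there is an obstacle. An element of $J(kR)$ pushes a linear form down the radical series of the permutation module, and on average a variable lies only halfway down that series. So in $k[C_p\wr R]$ each linear form accounts for only about $t(R)/2$ radical factors.

We remove the obstacle by placing a group $E$ on top of a Heisenberg group of order prime to $p$. Clifford theory then gives an idempotent $e\in kX$ with $ekXe\cong kE$. We show that in the corner of $kG$ cut out by $e$, any fixed nonzero $z\in kE$ can be inserted after almost every linear form, however deep in the radical $z$ lies. This gains a factor close to $2$.

The insertion is controlled by a system of bilinear equations. In Section \ref{key} we prove that it has few solutions, by adapting the sampling argument of Katz and Trevisan \cite{KT} for locally decodable codes. In Section \ref{group} a Koszul complex turns this into an identity in a skew polynomial algebra. In Section \ref{wr} we substitute noncommuting elements in that identity and obtain \eqref{tool}. This allows us to iterate, which we do in Section \ref{final}.

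\section{Preliminaries}

\subsection{$p$-groups}

The radical of the group algebra of a $p$-group is its augmentation ideal. Hence, among $p$-groups, $t$ does not increase on passing to subgroups or factor groups. Also
\begin{equation}\label{basic}
t(P\times Q)=t(P)+t(Q)-1,\qquad t(P)\le t(N)\,t(P/N)\quad\text{for }N\unlhd P.
\end{equation}
We also use the following part of Jennings' theorem \cite{Je}: for a $p$-group $R$, the sequence $\dim J(kR)^{j-1}/J(kR)^{j}$, for $j=1,\dots,t(R)$, is symmetric.

\begin{lemma}\label{sylow}
Let $R$ be a $p$-group of permutations of a set $\Omega$ of size $n$.
\begin{itemize}
\item[(a)] For every $p$-group $P_0$ we have $t(P_0\wr R)\le n\,t(R)\,t(P_0)$.
\item[(b)] If at most $\theta n$ points lie in nonregular $R$-orbits, then
\[
t(C_p\wr R)\le (p-1)\,n\left(\frac{t(R)+1}{2}+\theta\,t(R)\right)+t(R).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{basic}, with $N=P_0^{\Omega}$.

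For (b) write $k[C_p\wr R]=\bar S\rtimes R$, where $\bar S=k[x_\omega:\omega\in\Omega]/(x_\omega^p)$. The span $V$ of the $x_\omega$ is the permutation module of $R$. Choose a basis $y_1,\dots,y_n$ of $V$ and weights $w_i\ge1$ such that, for each $j$, the $y_i$ with $w_i\ge j$ form a basis of the submodule $J(kR)^{j-1}V$. All weights are at most $t(R)$. By Jennings' symmetry, the average weight on a regular orbit is $(t(R)+1)/2$. Therefore
\[
\sum_i w_i\le n\left(\frac{t(R)+1}{2}+\theta\,t(R)\right).
\]

Let $\bar S_{\ge a}$ be the span of the products of $y_i$'s of total weight at least $a$. Since $y_i^p=0$, it is zero for $a>(p-1)\sum_i w_i$. If $g\in R$ and $f\in \bar S_{\ge a}$, then $gfg^{-1}-f\in\bar S_{\ge a+1}$, and
\[
(g-1)f=(gfg^{-1}-f)g+f(g-1).
\]
Put $\mathcal F_j=\sum_{a+b\ge j}\bar S_{\ge a}J(kR)^b$. Left multiplication by $y_i$ or by $g-1$ sends $\mathcal F_j$ into $\mathcal F_{j+1}$. Nonempty products of these elements span the augmentation ideal. So the $j$th power of that ideal lies in $\mathcal F_j$. As $\mathcal F_j=0$ for $j=(p-1)\sum_i w_i+t(R)$, part (b) follows.
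\end{proof}

\subsection{Bilinear equations}

The next lemma is a regularity estimate of a standard kind (compare \cite{GLP}). What matters for us is that the degree from which it applies does not depend on the number of variables.

\begin{lemma}\label{koszul}
Let $S=\bigoplus_j S_j=k[x_1,\dots,x_n]$, let $N$ be a vector space of dimension $\rho\ge1$, and let $B$ be a subspace of $N\otimes S_1$. View the elements of $B$ as bilinear forms on $N^*\times k^n$. Assume that for each nonzero $y\in N^*$ the space
\[
\{x\in k^n:\beta(y,x)=0\text{ for all }\beta\in B\}
\]
has dimension at most $d_0$. Then there is a subspace $L\le S_1$ with $\dim L\le d_0+\rho$ such that
\[
N\otimes S_j=(B+N\otimes L)\,S_{j-1}\qquad\text{for all }j\ge\rho.
\]
\end{lemma}

\begin{proof}
Let $Z\subseteq\PP^{\rho-1}\times\PP^{n-1}$ be the common zero set of $B$. Its fibers over $\PP^{\rho-1}$ have dimension at most $d_0-1$. So its image in $\PP^{n-1}$ is a closed set of dimension at most $d_0+\rho-2$. Choose a space $L$ of linear forms, of dimension at most $d_0+\rho$, with no common zero on this image.

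Now $B'=B+N\otimes L$ is a space of sections of $\OO(1,1)$ with no common zero. Hence the Koszul complex
\[
\cdots\to\textstyle\bigwedge^2B'\otimes\OO(-2,-2)\to B'\otimes\OO(-1,-1)\to\OO\to0
\]
is exact. Twist it by $\OO(1,j)$. On global sections the last map becomes the multiplication $B'\otimes S_{j-1}\to N\otimes S_j$. This map is onto provided that
\[
H^{i-1}\bigl(\PP^{\rho-1}\times\PP^{n-1},\OO(1-i,\,j-i)\bigr)=0\qquad\text{for all }i\ge2.
\]

Suppose that one of these groups is nonzero. We use the K\"unneth formula and the cohomology of projective space \cite[III.5.1]{Ha}. As $1-i<0$, the first factor contributes only in degree $\rho-1$, and only if $i-1\ge\rho$. So the second factor contributes in degree $i-\rho\ge1$. This forces $i-\rho=n-1$ and $j-i\le-n$. Hence $j\le\rho-1$, and the lemma follows.
\end{proof}

\section{A key theorem}\label{key}

\begin{theorem}\label{few}
Let $E$ be a finite group and let $\delta>0$. The following holds for all sufficiently large primes $r$. Let $F$ be the field with $r$ elements, let $W$ be a finite faithful $FE$-module, and let $\kappa\in F\smallsetminus\{0,1\}$. Let $y_g:W\to k$, for $g\in E$, be functions that are not all zero. Then the space $Y$ of all functions $\phi:W\to k$ satisfying
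\begin{equation}\label{system}
\sum_{g\in E}y_g(b+\kappa gd)\,\phi(b+gd)=0\qquad\text{for all }b,d\in W
\end{equation}
has dimension at most $\delta|W|$.
\end{theorem}

\begin{proof}
We may assume that $\delta<1$ and $r>|E|$. Choose $g_0$ such that $|\supp y_{g_0}|$ is largest. On replacing $d$ by $g_0^{-1}d$ and each $y_g$ by $y_{gg_0}$, we may assume that $g_0=1$. Put $\Sigma=\supp y_1$, which is not empty.

For $a\in W$ and $c\in\Sigma$ put $d=d(a,c)=(a-c)/(1-\kappa)$ and $b=a-d$. Then
\[
b+gd=a+(g-1)d\quad\text{and}\quad b+\kappa gd=c+\kappa(g-1)d .
\]
Define
\[
\mathcal R(a,c)=\{\,a+(g-1)d\ :\ g\ne1,\ \ c+\kappa(g-1)d\in\supp y_g\,\}.
\]
This set has fewer than $|E|$ elements. The term $g=1$ of \eqref{system} is $y_1(c)\phi(a)$, and $y_1(c)\ne0$. Hence
\begin{equation}\label{repair}
\text{if $\phi\in Y$ vanishes on $\mathcal R(a,c)$, then $\phi(a)=0$.}
\end{equation}

\begin{claim}\label{collide}
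If $(a,c,c')$ is uniformly distributed in $W\times\Sigma\times\Sigma$, then $\mathcal R(a,c)$ meets $\mathcal R(a,c')$ with probability at most $|E|^2/r$.
\end{claim}

\begin{proof}
If the two sets meet, then there are $g,h\in E\smallsetminus\{1\}$ with
\[
(g-1)(a-c)=(h-1)(a-c')\quad\text{and}\quad c'':=c+\kappa(g-1)\,d(a,c)\in\supp y_g.
\]
It suffices to show that this has probability at most $1/r$ for each pair $(g,h)$.

Suppose that $g\ne h$. Then $c$ and $c'$ determine $(g-h)a$. As $W$ is faithful, $g-h$ is a nonzero linear map. So there are at most $|W|/r$ choices for $a$.

Suppose that $g=h$. Then $c\in c'+\ker(g-1)$ and $c\in c''+(g-1)W$. Since $r$ does not divide $|E|$, we have $W=\ker(g-1)\oplus(g-1)W$. So $c'$ and $c''$ determine $c$. As $\kappa\neq0$, they also determine $(g-1)a$, which leaves at most $|W|/r$ choices for $a$. The number of triples is therefore at most
\[
|\Sigma|\cdot|\supp y_g|\cdot|W|/r\le|\Sigma|^2\,|W|/r,
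\]
by the maximality of $|\Sigma|$. This proves the claim.
\end{proof}

Put $\eta=\delta/3$, and choose $s$ with $(1-\eta^{|E|})^s\le\eta$. These numbers depend only on $E$ and $\delta$. Pick $c_1,\dots,c_s\in\Sigma$ independently and uniformly. Independently of these, form a random set $\Theta\subseteq W$ by including each point independently with probability $\eta$. Let $\Theta^+$ be the union of $\Theta$ with the set of those $a$ for which none of the sets $\mathcal R(a,c_i)$ lies in $\Theta$.

By \eqref{repair}, an element of $Y$ vanishing on $\Theta^+$ is zero. So $\dim Y\le|\Theta^+|$ for every outcome.

Let $a\in W$ be uniform and independent of the other choices. By Claim \ref{collide}, the sets $\mathcal R(a,c_i)$ are pairwise disjoint except with probability at most $s^2|E|^2/r$. When they are disjoint, the events $\mathcal R(a,c_i)\subseteq\Theta$ are independent, and each has probability at least $\eta^{|E|}$. Taking the expected value of $|\Theta^+|$, we get
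\[
\frac{\dim Y}{|W|}\le\eta+(1-\eta^{|E|})^s+\frac{s^2|E|^2}{r}.
\]
This is at most $\delta$ as soon as $r\ge s^2|E|^2/\eta$.
\end{proof}

\section{The group $X$}\label{group}

\subsection{The construction}

Let $E$ be a finite group, let $r$ be a prime not dividing $p|E|$, and let $m\ge1$. Let $F$ be the field with $r$ elements, and let $W=FE$ be the regular module. Put
\[
\Omega=W\times F\times\{1,\dots,m\},\qquad n=|\Omega|=mr|W|.
\]
For an affine function $\alpha:W\to F$, and for $w\in W$, $g\in E$ and $s\in F^\times$, define permutations of $\Omega$ by
\begin{align*}
u_\alpha(v,c,\nu)&=(v,c+\alpha(v),\nu), & \tau_w(v,c,\nu)&=(v+w,c,\nu),\\
g(v,c,\nu)&=(gv,c,\nu), & \sigma_s(v,c,\nu)&=(v,sc,\nu).
\end{align*}
The $u_\alpha$ form an abelian $r$-group $U$. The other permutations generate a group $D\cong(W\rtimes E)\times F^\times$, which normalizes $U$ and meets it trivially. We set
\[
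X=X(E,r,m)=U\rtimes D .
\]
Thus $X$ is the semidirect product of the normal $r$-subgroup $U\rtimes W$ with $E\times F^\times$. It is solvable whenever $E$ is. As an abstract group it does not depend on $m$.

Fix a nontrivial homomorphism $\psi$ from $(F,+)$ to $k^\times$. For $j\in F$ and $v\in W$ define a linear character of $U$ by $\lambda_{j,v}(u_\alpha)=\psi(j\alpha(v))$. The characters $\lambda_{j,v}$ with $j\ne0$ are pairwise distinct. Let $e_{j,v}\in kU$ be the primitive idempotent with $ue_{j,v}=\lambda_{j,v}(u)e_{j,v}$ for all $u\in U$.

Let $S=k[x_\omega:\omega\in\Omega]$ and $\Gamma=S\rtimes X$, so that $hx_\omega h^{-1}=x_{h\omega}$. We grade $\Gamma$ by the degree in the $x_\omega$. The linear forms
\[
\xi_{j,v,\nu}=\sum_{c\in F}\psi(-jc)\,x_{(v,c,\nu)}\qquad(j\in F,\ v\in W,\ 1\le\nu\le m)
\]
are a basis of $S_1$. For $u\in U$ and $h=\tau_wg\sigma_s\in D$ the definitions give
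\begin{equation}\label{conj}
\begin{gathered}
u\,\xi_{j,v,\nu}\,u^{-1}=\lambda_{j,v}(u)\,\xi_{j,v,\nu},\\
h\,\xi_{j,v,\nu}\,h^{-1}=\xi_{j/s,\,gv+w,\,\nu},\qquad h\,e_{j,v}\,h^{-1}=e_{j/s,\,gv+w}.
\end{gathered}
\end{equation}

Put $e=e_{1,0}$. By \eqref{conj}, it commutes with $E$, and $ehe=0$ for $h\in D\smallsetminus E$. So we have the usual Clifford reduction
\begin{equation}\label{corner}
ekXe=e\,kE\cong kE .
\end{equation}
The space $N=ekX$ has the basis
\[
e\,\sigma_i\,g\,\tau_{-v}\qquad(i\in F^\times,\ g\in E,\ v\in W).
\]
Its dimension $\rho=|D|$ does not depend on $m$. Writing polynomials to the right of group elements, we identify $e\Gamma_j$ with $N\otimes S_j$.

\subsection{An identity in $\Gamma$}

\begin{lemma}\label{fibers}
Let $\delta_1>0$, and let $r$ be so large that Theorem \ref{few} holds for $E$ and $\delta_1$. Let $0\ne z\in kE$, and put
\[
B=e\Gamma_1\cdot ez\cdot kX\le N\otimes S_1 .
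\]
Then $B$ satisfies the hypothesis of Lemma \ref{koszul} with $d_0=(\delta_1+2/r)n$.
\end{lemma}

\begin{proof}
Write $z=\sum_g z_gg$. Take $i\in F^\times$, $\kappa\in F\smallsetminus\{0,1\}$, $g'\in E$, $b,d\in W$ and $1\le\nu\le m$. Put
\[
j=(1-\kappa)i,\qquad a=(1-\kappa)d,\qquad w=-\kappa d,\qquad \xi=\xi_{\kappa i,a,\nu},
\]
and consider the element
\[
\beta=e\,\sigma_i\,g'\,\xi\,\tau_w\,\sigma_j^{-1}\cdot ez\cdot\sigma_j\,\tau_{-b}\ \in B .
\]

We have $\kappa i+j=i$ and $\kappa ia+jw=0$. As the functions $\alpha$ are affine, it follows that $\lambda_{\kappa i,a}\lambda_{j,w}=\lambda_{i,0}$. Hence \eqref{conj} gives
\[
\tau_w\sigma_j^{-1}e=e_{j,w}\tau_w\sigma_j^{-1},\qquad \xi\,e_{j,w}=e_{i,0}\,\xi,\qquad \sigma_ig'e_{i,0}=e\,\sigma_ig'.
\]
So the second $e$ in $\beta$ is absorbed by the first. As $\sigma_j$ commutes with $z$, we get $\beta=e\sigma_ig'\xi\,\tau_wz\tau_{-b}$.

For $g\in E$ the element $h=\tau_wg\tau_{-b}$ equals $g\,\tau_{-(b+\kappa g^{-1}d)}$. Since $a-w=d$, we also have $h^{-1}\xi h=\xi_{\kappa i,\,b+g^{-1}d,\,\nu}$. Therefore
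\begin{equation}\label{beta}
\beta=\sum_{g\in E}z_g\;\bigl(e\,\sigma_i\,g'g\,\tau_{-(b+\kappa g^{-1}d)}\bigr)\otimes\xi_{\kappa i,\,b+g^{-1}d,\,\nu}.
\end{equation}

Now fix a nonzero $y\in N^*$. It is nonzero on some basis element $e\sigma_ig_0\tau_{-v_0}$. Use this $i$. Choose $g_1$ with $z_{g_1}\ne0$, and take $g'=g_0g_1^{-1}$. The functions
\[
y_g(v)=z_{g^{-1}}\;y\bigl(e\,\sigma_i\,g'g^{-1}\,\tau_{-v}\bigr)\qquad(g\in E)
\]
are not all zero.

Suppose that $x\in k^\Omega$ satisfies $\beta(y,x)=0$ for all $\beta\in B$. By \eqref{beta}, the function $v\mapsto\xi_{\kappa i,v,\nu}(x)$ solves \eqref{system}, for each $\kappa\ne0,1$ and each $\nu$. The coordinates $\xi_{j,v,\nu}(x)$ of $x$ fall into $rm$ blocks of size $|W|$, indexed by the pairs $(j,\nu)$. By Theorem \ref{few}, each of $(r-2)m$ of these blocks lies in a subspace of dimension at most $\delta_1|W|$ that does not depend on $x$. So the space of all such $x$ has dimension at most
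\[
(r-2)m\,\delta_1|W|+2m|W|\le(\delta_1+2/r)n.\qedhere
\]
\end{proof}

The monomial $\varpi=\prod_{\omega\in\Omega}x_\omega$ is central in $\Gamma$. For $M\ge0$ let $I_M$ be the ideal of $\Gamma$ generated by all the $x_\omega^{M+1}$.

\begin{proposition}\label{identity}
Let $0<\delta<1$. Assume that $r$ is sufficiently large in terms of $p$, $E$ and $\delta$, and that $m$ is sufficiently large in terms of $p$, $E$, $\delta$ and $r$. Then for every nonzero $z\in kE$ and every $M\ge1$ we have
\[
e\,\varpi^M\ \in\ I_M+\sum_{(1-\delta)nM\le a\le nM}(e\Gamma_1ez)^a\,e\Gamma_{nM-a}.
\]
\end{proposition}

\begin{proof}
Put $\delta_1=\delta/(3p)$. Take $r\ge6p/\delta$ large enough for Lemma \ref{fibers}, and take $m$ so large that $n\ge3(p+1)\rho/\delta$. Write $\mathcal C=e\Gamma_1ez$. In the notation of Lemma \ref{fibers} we have $BS_{j-1}=\mathcal C\,e\Gamma_{j-1}$. So Lemma \ref{koszul} gives a space $L\le S_1$, of dimension $l\le(\delta_1+2/r)n+\rho$, with
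\[
e\Gamma_j=\mathcal C\,e\Gamma_{j-1}+e\Gamma_{j-1}L\qquad\text{for all }j\ge\rho.
\]
Since $nM\ge\rho$, induction on $j$ yields
\begin{equation}\label{expand}
e\Gamma_{nM}=\sum_{a+c=nM-\rho}\mathcal C^a\;e\Gamma_\rho\;L^c .
\end{equation}

Let $q$ be the least power of $p$ greater than $M$. Then $q\le pM$, and the $q$th power of every linear form lies in $I_M$. Hence $L^c\subseteq I_M$ whenever $c>l(q-1)$. In each remaining term of \eqref{expand} we have $c\le lpM$, and so
\[
a\ \ge\ M(n-\rho-pl)\ \ge\ M\Bigl(n-p\delta_1n-\frac{2p}{r}\,n-(p+1)\rho\Bigr)\ \ge\ (1-\delta)nM .
\]
As $e\varpi^M\in e\Gamma_{nM}$, the proposition follows.
\end{proof}

\section{Wreath products}\label{wr}

\begin{theorem}\label{wreath}
Let $E$ be a finite group, let $0<\delta<1$, and let $X=X(E,r,m)$ with $r$ and $m$ as in Proposition \ref{identity}. Then every finite group $A$ satisfies
\[
\mu(A\wr X)-1\ \ge\ (1-\delta)\,n\,\mu(E)\,\bigl(\mu(A)-1\bigr).
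\]
\end{theorem}

\begin{proof}
Put $\mu=\mu(E)$ and $s=\mu(A)-1$. We may assume that $s\ge1$.

Choose a primitive idempotent $f\in kE$ with $\LL(fkEf)=\mu$, and a nonzero $z\in J(fkEf)^{\mu-1}$. If $\mu=1$ we take $z=f$. Put $\eps=ef$. By \eqref{corner}, the algebra $\eps kX\eps\cong fkEf$ is local, and
\begin{equation}\label{ez}
ez=\eps\cdot ez\cdot\eps\in J(\eps kX\eps)^{\mu-1}.
\end{equation}
Choose also a primitive idempotent $f_A\in kA$ such that the local algebra $\Lambda=f_AkAf_A$ has Loewy length $s+1$. The idempotent $\hat f=f_A^{\otimes\Omega}$ commutes with $X$, and $\hat f\,k[A\wr X]\,\hat f=\Lambda\wr X$. Put
\[
\mathcal B=\eps\,(\Lambda\wr X)\,\eps .
\]

\begin{step}
The algebra $\mathcal B$ is local, and so $\mu(A\wr X)\ge\LL(\mathcal B)$.
\end{step}

The algebra $\Lambda^{\otimes\Omega}$ is local with residue field $k$. So $\mathfrak n=J(\Lambda^{\otimes\Omega})\,kX$ is a nilpotent ideal of $\Lambda\wr X$ with quotient $kX$. Hence $\mathcal B/\eps\mathfrak n\eps\cong\eps kX\eps$. It follows that $\mathcal B$ is local, with
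\begin{equation}\label{rad}
J(\mathcal B)=\eps\mathfrak n\eps+J(\eps kX\eps).
\end{equation}
As $\mathcal B$ is the corner of $k[A\wr X]$ at the idempotent $\eps\hat f$, Step 1 is proved.

For $b\in J(\Lambda)$ let $\Phi_b:\Gamma\to\Lambda\wr X$ be the algebra homomorphism that is the identity on $X$ and sends $x_\omega$ to the copy of $b$ in the tensor factor $\omega$. Note that $\Phi_b(\Gamma_1)\subseteq\mathfrak n$.

\begin{step}
For each $M\ge0$ there is a $\pi_M\in\Gamma_{nM}$ with $\pi_M\equiv\varpi^M\eps \pmod{I_M}$, such that
\[
\Phi_b(\pi_M)\in J(\mathcal B)^{\mu\lceil(1-\delta)nM\rceil}\qquad\text{for all }b\in J(\Lambda).
\]
\end{step}

Take $\pi_0=\eps$. For $M\ge1$, multiply the inclusion in Proposition \ref{identity} by $\eps$ on both sides. By \eqref{ez} we have $\eps(e\Gamma_1ez)^a=(\eps\Gamma_1\eps\cdot ez)^a$ for $a\geq1$. So $\varpi^M\eps$ is congruent modulo $I_M$ to an element
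\[
\pi_M\in\sum_{(1-\delta)nM\le a\le nM}(\eps\Gamma_1\eps\cdot ez)^a\,\eps\Gamma_{nM-a}\eps .
\]
By \eqref{ez} and \eqref{rad}, the map $\Phi_b$ sends $\eps\Gamma_1\eps\cdot ez$ into $J(\mathcal B)^\mu$. This proves Step 2.

Choose $b_1,\dots,b_s\in J(\Lambda)$ with $b_1\cdots b_s\ne0$. Consider the tuples $(M_1,\dots,M_s)$ of nonnegative integers with sum $s$ such that
\[
b_*=b_1^{M_1}\cdots b_s^{M_s}\ne0 .
\]
The tuple $(1,\dots,1)$ is one of them. We fix the lexicographically greatest one.

\begin{step}
We have $\Phi_{b_1}(\pi_{M_1})\cdots\Phi_{b_s}(\pi_{M_s})=b_*^{\otimes\Omega}\,\eps\ne0$.
\end{step}

Write each $\pi_{M_i}$ as a linear combination of terms $x^{\mathbf m}h$, where $h\in X$ and $x^{\mathbf m}$ is a monomial of degree $nM_i$. Expand the product, and move all group elements to the right. This permutes the entries of the exponent vectors $\mathbf m$. So each resulting term is a scalar multiple of
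\[
\Bigl(\bigotimes_{\omega\in\Omega}b_1^{m_{\omega1}}\cdots b_s^{m_{\omega s}}\Bigr)h,
\]
where the $i$th column of the matrix $(m_{\omega i})$ is a permutation of the exponent vector chosen from $\pi_{M_i}$. In particular that column has sum $nM_i$.

Suppose that such a term is nonzero. As $J(\Lambda)^{s+1}=0$, each row has sum at most $s$. All the entries add up to $ns$, so each row has sum exactly $s$. By our choice of $(M_1,\dots,M_s)$, each row is lexicographically at most $(M_1,\dots,M_s)$. But this tuple is the average of the rows. Looking at the columns in order, we conclude that every row equals $(M_1,\dots,M_s)$.

So a term can be nonzero only if the monomial chosen from each $\pi_{M_i}$ is $\varpi^{M_i}$. This monomial is $X$-invariant, and by Step 2 its coefficient in $\pi_{M_i}$ is $\eps$. Step 3 follows.

By Steps 2 and 3, we have $J(\mathcal B)^j\ne0$ for an integer $j\ge\mu(1-\delta)n\sum_iM_i=(1-\delta)n\mu s$. Step 1 now gives the theorem.
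\end{proof}

\section{The main theorems}\label{final}

From now on the prime $r$ is always chosen with $r\equiv-1\pmod{4p}$. By Dirichlet's theorem it can still be arbitrarily large. The Sylow $p$-subgroup $T$ of $F^\times$ is then trivial if $p$ is odd, and has order $2$ if $p=2$. Let $Q$ be a Sylow $p$-subgroup of $E$. Then $R=Q\times T$ is a Sylow $p$-subgroup of $X(E,r,m)$, and \eqref{basic} gives
\begin{equation}\label{tR}
t(R)\le t(Q)+1.
\end{equation}

\subsection{Bounded $p$-length}

\begin{proposition}\label{double}
Let $E$ be a finite group with Sylow $p$-subgroup $Q$, and let $\eta>0$. For suitable $r$ and $m$, the group $G=C_p\wr X(E,r,m)$ and its Sylow $p$-subgroup $P$ satisfy
\[
\frac{\mu(G)}{t(P)}\ge(1-\eta)\,\frac{2\mu(E)}{t(Q)+2}\qquad\text{and}\qquad t(P)\ge t(Q).
\]
\end{proposition}

\begin{proof}
We have $P=C_p\wr R$. It contains $Q$, so $t(P)\ge t(Q)$. Since $\mu(C_p)=p$, Theorem \ref{wreath} gives
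\[
\mu(G)\ge(1-\delta)(p-1)\,n\,\mu(E).
\]
A point $(v,c,\nu)$ lies in a regular $R$-orbit unless $c=0$ or some nonidentity element of $Q$ fixes $v$. So at most $|Q|n/r$ points lie in nonregular orbits. By Lemma \ref{sylow}(b) and \eqref{tR},
\[
t(P)\le(p-1)\,n\left(\frac{t(Q)+2}{2}+\Bigl(\frac{|Q|}{r}+\frac1n\Bigr)\bigl(t(Q)+1\bigr)\right).
\]
As $n\ge r$, it suffices to take $\delta$ small, then $r$ large, and then $m$ large.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Let $q>1$ be a power of $p$, let $0<\eta<1$, and put $E_1=C_q$. Then $\mu(E_1)=t(E_1)=q$. Let $E_{i+1}$ be the group that Proposition \ref{double} produces from $E_i$, and let $Q_i$ be a Sylow $p$-subgroup of $E_i$. Then $t(Q_i)\ge q$ for all $i$. Hence
\begin{equation}\label{ratio}
\frac{t(E_\ell)}{t(Q_\ell)}\ \ge\ \frac{\mu(E_\ell)}{t(Q_\ell)}\ \ge\ \left((1-\eta)\,\frac{2q}{q+2}\right)^{\ell-1}.
\end{equation}
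This exceeds $C$ when $\eta$ is small and $q$ is large.

The group $E_{i+1}$ has a normal series whose factors, from the bottom up, are an elementary abelian $p$-group, an $r$-group, and $E_i\times F^\times$. So, by induction, $E_\ell$ is solvable of $p$-length at most $\ell$. As $E_1\times F^\times$ is abelian, $E_2$ has Fitting height at most $3$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Apply \eqref{ratio} with $\ell=2$, with $\eta$ small and $q$ large. We obtain a solvable group $E$, with Sylow $p$-subgroup $Q$, such that
\[
\mu(E)\ge\tfrac32\,t_0,\qquad\text{where }t_0=t(Q)+1 .
\]
Fix a group $X=X(E,r,m)$, of degree $n$, for which Theorem \ref{wreath} holds with $\delta=1/9$. Define solvable groups by
\[
G_0=C_p,\qquad G_{i+1}=G_i\wr X .
\]
They have Sylow $p$-subgroups $P_0=C_p$ and $P_{i+1}=P_i\wr R$.

By Theorem \ref{wreath} we have $\mu(G_{i+1})-1\ge\frac43\,nt_0\,(\mu(G_i)-1)$. By Lemma \ref{sylow}(a) and \eqref{tR} we have $t(P_{i+1})\le nt_0\,t(P_i)$. Therefore
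\begin{equation}\label{growth}
t(G_i)\ge\mu(G_i)\ge\bigl(\tfrac43\,nt_0\bigr)^i\qquad\text{and}\qquad t(P_i)\le p\,(nt_0)^i .
\end{equation}
Fix $\gamma$ with $0<\gamma<\log(4/3)/\log(nt_0)$. Then $t(G_i)/t(P_i)^{1+\gamma}\to\infty$. Also $t(P_i)\to\infty$, because $P_i$ has an elementary abelian subgroup of rank $n^i$. On discarding finitely many of the $G_i$ we obtain the theorem.
\end{proof}

\subsection{Corollaries}

We use the following theorem of Seress \cite[Theorem 1.2]{Se}. If $H$ is a solvable permutation group on a finite set $\Delta$, then $\Delta$ is a disjoint union of five subsets, possibly empty, such that only the identity of $H$ stabilizes all five.

\begin{corollary}\label{allproj}
Let $H$ be a solvable permutation group on $\Delta$, and let $G=C_p\wr H$ have Sylow $p$-subgroup $P$. Let $\hat G=C_p^{\hat\Delta}\rtimes H$, where $\hat\Delta=\Delta\times\{0,1,\dots,5\}$, and let $\hat P$ be a Sylow $p$-subgroup of $\hat G$. Then $t(\hat P)\le6\,t(P)$, and every projective indecomposable $k\hat G$-module has Loewy length at least $t(G)$.
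\end{corollary}

\begin{proof}
The group $\hat P$ embeds in the direct product of six copies of $P$. So $t(\hat P)\le6\,t(P)$ by \eqref{basic}.

Write $k\hat G=\bigl(k[x_\omega:\omega\in\hat\Delta]/(x_\omega^p)\bigr)\rtimes H$. Identify $kG$ with the subalgebra generated by $H$ and by the variables indexed by $\Delta\times\{0\}$. The radical of each of these two algebras is generated by its variables together with $J(kH)$. So $J(kG)\subseteq J(k\hat G)$. Choose a nonzero $u\in J(kG)^{t(G)-1}$.

Let $\Delta_1,\dots,\Delta_5$ be the subsets given by Seress' theorem, and put
\[
y=\prod_{j=1}^5\ \prod_{\omega\in\Delta_j}x_{(\omega,j)} .
\]
The monomials $hyh^{-1}$, for $h\in H$, are pairwise distinct and involve no variable of $kG$. So they are linearly independent over $kG$ on the right.

As the base group is a normal $p$-subgroup, each projective indecomposable right $k\hat G$-module is isomorphic to $f\,k\hat G$ for a primitive idempotent $f=\sum_hf_hh$ of $kH$. Now
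\[
f\,y\,u=\sum_{h\in H}f_h\,(hyh^{-1})\,hu\ne0 .
\]
Hence $fJ(k\hat G)^{t(G)-1}\ne0$, as required. The antiautomorphism $g\mapsto g^{-1}$ gives the same conclusion for left modules.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
The group $G_i$ in \eqref{growth} is $C_p\wr H_i$, where $H_i$ is the $i$-fold iterated wreath product of $X$, acting on $\Omega^i$. Let $\hat G_i$ be the group given by Corollary \ref{allproj}. Since $t(G_i)/t(P_i)^{1+\gamma}\to\infty$ and $t(P_i)\le t(\hat P_i)\le6\,t(P_i)$, every projective indecomposable $k\hat G_i$-module has Loewy length at least $t(\hat P_i)^{1+\gamma}$ once $i$ is large.

Finally, $H_i$ acts faithfully on the base group of $\hat G_i$. So that base group is a normal $p$-subgroup containing its own centralizer. Hence $k\hat G_i$ is a single block, with defect group $\hat P_i$.
\end{proof}

\end{document}
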